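\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[hmargin=2.25cm,vmargin=2.75cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\al}{\alpha}
\newcommand{\eps}{\varepsilon}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\Ha}{\mathscr{H}_\alpha}
\newcommand{\sW}{\mathscr{W}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\nh}[1]{\|#1\|_{\Ha}}

\title{The Cantilevered Extensible Beam as a Semilinear Problem:\\
A Short Proof of Well-posedness and of the Global Attractor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
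Howell, Toundykov and Webster proved that a clamped-free extensible beam with
rotational inertia and piston-theoretic loading generates a nonlinear semigroup,
which has a compact global attractor when structural damping is present. Because
the free-end condition is nonlinear, their proof uses a fully nonlinear
generator, truncations, a nonlinear elliptic problem, and trace estimates for
differences of trajectories.

We give a proof that needs none of these. In the inner product of the kinetic
energy, the stretching force and its boundary term together form a continuous
cubic polynomial on the velocity space. Picard iteration then gives the flow. A
single integration by parts in Duhamel's formula gives both the strong solutions
and the attractor, which turns out to be bounded in $H^3\times H^2$. Weak
solutions without rotational inertia follow by a passage to the limit.
\\[.3cm]
\noindent{\bf Key terms}: extensible beam, cantilever, flutter, semilinear
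evolution equation, global attractor
\end{abstract}

\section{Introduction}

A flexible beam that is clamped upstream and free downstream begins to flutter
once the surrounding flow is fast enough. Linear theory locates the onset of the
instability, but a description of the bounded motion that follows requires a
nonlinear restoring force. Howell, Toundykov and Webster \cite{HTW} studied the
case in which this force comes from stretching. In a cantilever the stretching
force also enters the balance of shear at the free end, so one of the boundary
conditions is nonlinear and nonlocal.

{\em The aim of this note is to show that, with rotational inertia, the problem
is nevertheless a smooth perturbation of a linear one, and to derive all three
main theorems of \cite{HTW} from this fact.} No result of \cite{HTW} is used.

\subsection{The model}

The transverse displacement $w(x,t)$, $0<x<L$, satisfies
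\begin{equation}\label{model}
\begin{cases}
(1-\al\partial_x^2)(w_{tt}+k_0w_t)+D\partial_x^4w+(b_1-b_2\|w_x\|^2)w_{xx}
   =p_0-\beta(w_t+Uw_x),\\
w=w_x=0\quad\text{at }x=0,\\
w_{xx}=0,\quad -\al\partial_x(w_{tt}+k_0w_t)+D\partial_x^3w
   +(b_1-b_2\|w_x\|^2)w_x=0\quad\text{at }x=L,\\
(w,w_t)|_{t=0}=y_0=(w_0,w_1).
\end{cases}
\end{equation}
Here $\|\cdot\|$ and $(\cdot,\cdot)$ refer to $L^2(0,L)$. The coefficient $\al$
measures rotational inertia, $k_0$ structural damping, $b_1$ pre-stress and $b_2$
stretching, and $U$ is the flow velocity. Our standing assumptions are
\[
D,L,b_2>0,\qquad \al,k_0,\beta\ge0,\qquad b_1,U\in\mathbb R,\qquad p_0\in L^2(0,L).
\]

\subsection{Spaces and notions of solution}

We keep the setting of \cite{HTW}. Let
\begin{gather*}
H^1_*=\{v\in H^1(0,L):v(0)=0\},\qquad H^2_*=\{v\in H^2(0,L):v(0)=v_x(0)=0\},\\
W=\{v\in H^2_*\cap H^3(0,L):v_{xx}(L)=0\}.
\end{gather*}
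The inner product of $H^2_*$ is $a(u,v)=D(u_{xx},v_{xx})$. The velocity space
$L_\al$ is $H^1_*$ if $\al>0$ and $L^2(0,L)$ if $\al=0$, with
\[
\ip uv=(u,v)+\al(u_x,v_x),\qquad |v|^2=\ip vv.
\]
The state space is $\Ha=H^2_*\times L_\al$, with $\nh{(w,v)}^2=a(w,w)+|v|^2$. The
space $\sW=W\times H^2_*$ carries the norm of $H^3\times H^2$ and is compactly
embedded in $\Ha$. We write $y=(w,w_t)$, and the total energy is
\[
\cE=\tfrac12\nh y^2+\tfrac14b_2\|w_x\|^4-\tfrac12b_1\|w_x\|^2 .
\]
The stretching force and the load are collected in the form
\begin{equation}\label{N}
N(w,\phi)=(b_1-b_2\|w_x\|^2)(w_x,\phi_x)+(p_0-\beta Uw_x,\phi).
\end{equation}

\begin{definition}[Weak solution]\label{def:weak}
A function $w\in H^1(0,T;L^2(0,L))$ is a weak solution if $y=(w,w_t)$ is weakly
continuous (hence bounded) from $[0,T]$ to $\Ha$, $y(0)=y_0$, and
\begin{equation}\label{weak}
\frac d{dt}\ip{w_t}\phi+a(w,\phi)+k_0\ip{w_t}\phi+\beta(w_t,\phi)=N(w,\phi)
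\quad\text{in }\mathscr D'(0,T),\quad\text{for all }\phi\in H^2_*.
\end{equation}
\end{definition}

The weak form printed in \cite{HTW} has $-U$ in place of $U$. Since we allow
either sign of $U$, both versions are covered.

\begin{definition}[Strong solution]
A weak solution is strong if $y\in L^\infty(0,T;\sW)$ and $w_t$ has a bounded,
right-continuous right derivative in $H^1_*$.
\end{definition}

\begin{definition}[Semigroup well-posedness]\label{def:sg}
Problem \eqref{model} is semigroup well-posed if there is a semigroup $\cS(t)$ of
locally Lipschitz maps of $\Ha$ with the following properties, for every $T>0$.
Each trajectory $\cS(\cdot)y_0$ lies in $C([0,T];\Ha)$, is the unique weak
solution with data $y_0$, and is a limit in that space of strong solutions. It
depends continuously on $y_0$ in the same space. Finally, the domain
$\mathscr D(\mathbb A)$ of the generator is invariant, and trajectories starting
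there are strong solutions.
\end{definition}

\section{Main results}

The following statements contain Theorems 2.1--2.3 of \cite{HTW}, in the same
order.

\begin{theorem}\label{thm:weak}
For all $\al\ge0$, $y_0\in\Ha$ and $T>0$, problem \eqref{model} has a weak
solution on $[0,T]$.
\end{theorem}

\begin{theorem}[Semigroup flow]\label{thm:sg}
Let $\al>0$. Then \eqref{model} is semigroup well-posed, with
$\mathscr D(\mathbb A)=\sW$. Every weak solution satisfies, for all $T\ge0$,
\begin{equation}\label{ei}
\cE(T)+\int_0^T\big((k_0+\beta)\|w_t\|^2+\al k_0\|w_{tx}\|^2\big)\,dt
=\cE(0)+\int_0^T(p_0-\beta Uw_x,w_t)\,dt.
\end{equation}
\end{theorem}

We turn to long-time behavior; the terminology is recalled in
Appendix~\ref{app:ds}.

\begin{theorem}\label{thm:att}
Let $\al>0$ and $k_0>0$. Then $(\Ha,\cS(t))$ has a compact global attractor
$\mathbf A$. Moreover, $\mathbf A$ is a bounded subset of $\sW$.
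\end{theorem}

The last assertion is not in \cite{HTW}, and it requires no extra work. The
theorem follows, through the elementary Lemma~\ref{lem:ds}, from two propositions.

\begin{proposition}\label{prop:ball}
If $\al,k_0>0$, there is a bounded, forward invariant absorbing set
$\mathbf B\subset\Ha$.
\end{proposition}

\begin{proposition}\label{prop:comp}
If $\al,k_0>0$, there is a set $\mathbf K$, bounded in $\sW$ and compact in $\Ha$,
that attracts $\mathbf B$ at an exponential rate.
\end{proposition}

\begin{remark}
Uniqueness for $\al=0$ was left open in \cite{HTW}. Treating the boundary term as
a force settles this too; see Appendix~\ref{app:uniq}, which is independent of the
proofs of the theorems above.
\end{remark}

\section{Earlier Work and Its Relation to the Present Proof}

\subsection{Extensible beams and cantilevers}

The extensible beam goes back to Woinowsky-Krieger \cite{WK}. For clamped or
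hinged ends, see Ball \cite{Ball} on well-posedness and Eden and Milani \cite{EM}
on attractors. Niimura \cite{Nii} treats hinged models with rotational inertia,
including the limit $\al\to0$, and Howell, Lasiecka and Webster \cite{HLW} treat
clamped piston-theoretic plates. The nonlinear free-end condition was studied,
with boundary damping and $\al=0$, by Ma \cite{Ma} and by Ma, Narciso and Pelicer
\cite{MNP}.

For \eqref{model} itself, the only earlier proof we know is that of \cite{HTW}, to
which the later accounts \cite{HHWW,DGHW} refer. There the nonlinearity is kept in
the principal operator. That operator is truncated, a nonlinear elliptic problem
is solved to prove maximality, Kato's theorem on nonlinear semigroups is applied,
and the truncation is removed. The absorbing set comes from integrated multiplier
estimates, iterated over long time intervals. Compactness comes from an
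observability inequality for the difference of two solutions, which involves
traces at $x=L$, together with the criterion of \cite[Theorem 7.1.11]{CL10}.

\subsection{Sources of the methods}

The general techniques below are classical. Using the kinetic energy to norm the
velocity space is standard for equations with a mass operator; see Favini and
Lasiecka \cite{FL}, who also treat nonlinear boundary conditions, and Chueshov and
Lasiecka \cite{CL08,CL10}. These are the closest abstract frameworks, but we need
none of their theorems. The fixed-point construction is Segal's \cite{Segal}.
Splitting a trajectory into a decaying linear part and a compact Duhamel term goes
back to Webb \cite{Webb}; see also Hale \cite{Hale}. Gaining regularity by
differentiating the force in time is a device of Haraux \cite{Har} and of
Ghidaglia and Temam \cite{GT}. The perturbed energy of Section~\ref{sec:ball} is
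the usual one for damped second-order equations \cite{Temam,CL10}.

\subsection{What is simplified}

Our contribution is to see that these techniques apply directly to \eqref{model},
although \cite[Section 3.4]{HTW} argues that the boundary condition rules out a
perturbative treatment. The form \eqref{N} already accounts for the nonlinear
boundary term, and it involves only {\em first} derivatives of $w$ and $\phi$. For
$\al>0$ this has two consequences.
\begin{enumerate}
\item[(i)] Since $N$ is bounded in $\phi\in L_\al$, it is represented by a force
$F(w)\in L_\al$. The equation is therefore semilinear, and no nonlinear elliptic
or semigroup theory is needed. (A Lipschitz bound for this force is implicit in
the dissipativity estimate of \cite{HTW}.)
\item[(ii)] Since $F$ is smooth in $w\in L_\al$, the function $t\mapsto F(w(t))$
is $C^1$ along {\em every} finite-energy solution. The Duhamel term therefore lies
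in $\sW$. This gives regularity and compactness together, with no observability or
trace estimates.
\end{enumerate}
Apart from basic functional analysis, we use only the linear Lumer--Phillips
theorem \cite[Section 1.4]{Pazy}: a dissipative linear operator $G$ in a Hilbert
space, with $\lambda-G$ onto for some $\lambda>0$, is densely defined and
generates a strongly continuous semigroup of contractions.

\section{Well-posedness and the Energy Identity}

We treat $\al>0$ first, since the case $\al=0$ will be deduced from it.

\subsection{$\al>0$: Linear preliminaries}

The map $\phi\mapsto\phi_x$ is an isomorphism of $L_\al$ onto $L^2(0,L)$ that
carries $H^2_*$ onto $H^1_*$. In particular, $H^2_*$ is dense in $L_\al$. Define
operators $A$ and $B$ in $L_\al$ by
\[
\ip{Aw}\phi=a(w,\phi),\qquad \ip{Bv}\phi=k_0\ip v\phi+\beta(v,\phi)
\qquad(\phi\in H^2_*).
\]
The operator $B$ is bounded and symmetric, and $B\ge k_0$. The domain of $A$
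consists of those $w\in H^2_*$ for which $a(w,\cdot)$ is bounded in the norm of
$L_\al$. Equivalently, the functional $\psi\mapsto(w_{xx},\psi_x)$ on $H^1_*$ must
be bounded in the $L^2$ norm. Taking $\psi\in C_c^\infty(0,L)$ shows that this
requires $w\in H^3$. For $w\in H^3$,
\[
(w_{xx},\psi_x)=w_{xx}(L)\psi(L)-(w_{xxx},\psi),
\]
which is $L^2$-bounded exactly when $w_{xx}(L)=0$. So the domain of $A$ is $W$,
and $A:W\to L_\al$ is bounded. It is bijective by the Riesz theorem in $H^2_*$,
hence an isomorphism. Consequently
\[
G:\sW\to\Ha,\qquad G(w,v)=(v,-Aw-Bv),
\]
is an isomorphism, with inverse $(g,h)\mapsto(-A^{-1}(h+Bg),g)$. Thus $\lambda-G$
is onto for small $\lambda>0$. Also $(Gy,y)_{\Ha}=-\ip{Bv}v\le0$ for
$y=(w,v)\in\sW$. Therefore $\sW$ is dense in $\Ha$, and $G$ generates a
contraction semigroup $e^{tG}$.

The next lemma is standard linear theory; we include its proof. A weak solution of
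\begin{equation}\label{lin}
w_{tt}+Bw_t+Aw=f,\qquad y(0)=y_0,
\end{equation}
is understood as in Definition~\ref{def:weak}, with $\ip f\phi$ in place of
$N(w,\phi)$.

\begin{lemma}\label{lem:lin}
Let $y_0\in\Ha$, $f\in C([0,T];L_\al)$ and $\mathbf f=(0,f)$. Then \eqref{lin} has
exactly one weak solution. It lies in $C([0,T];\Ha)$, is given by
\begin{equation}\label{duh}
y(t)=e^{tG}y_0+u(t),\qquad u(t)=\int_0^te^{(t-s)G}\,\mathbf f(s)\,ds,
\end{equation}
and satisfies
\begin{equation}\label{ids}
\frac d{dt}\,\frac12\nh y^2=\ip{f-Bw_t}{w_t},\qquad
\frac d{dt}\ip{w_t}w=|w_t|^2-a(w,w)+\ip{f-Bw_t}w.
\end{equation}
If $f\in C^1([0,T];L_\al)$, then $u\in C([0,T];\sW)\cap C^1([0,T];\Ha)$ and
\begin{equation}\label{key}
Gu(t)=e^{tG}\,\mathbf f(0)-\mathbf f(t)+\int_0^te^{(t-s)G}\,\mathbf f'(s)\,ds.
\end{equation}
\end{lemma}

\begin{proof}
Suppose first that $f$ is $C^1$. Integrating the derivative of
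$s\mapsto e^{(t-s)G}G^{-1}\mathbf f(s)$ over $[0,t]$ shows that $u(t)$ is $G^{-1}$
applied to the right side of \eqref{key}. This proves \eqref{key} and the
continuity of $u$ in $\sW$. Differentiating
$u(t)=\int_0^te^{sG}\mathbf f(t-s)\,ds$ and using \eqref{key} gives
$u'=Gu+\mathbf f$.

If also $y_0\in\sW$, then \eqref{duh} is a classical solution of
$y'=Gy+\mathbf f$. The weak form and \eqref{ids} follow by taking inner products.
The map $(y_0,f)\mapsto y$ in \eqref{duh} is continuous from
$\Ha\times C([0,T];L_\al)$ to $C([0,T];\Ha)$. So these relations, integrated in
time, extend to all data by density, as does the fact that the second component of
$y$ is the derivative of the first.

For uniqueness, let $y$ be a weak solution with $y_0=0$ and $f=0$, and put
$Y(t)=\int_0^ty\,ds=\big(\int_0^tw\,ds,\,w(t)\big)$. Integrating the weak form
gives $a\big(\int_0^tw\,ds,\phi\big)=-\ip{w_t+Bw}\phi$. This says that
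$Y(t)\in\sW$ and $GY=y$. Hence $\frac d{dt}\nh Y^2=2(GY,Y)_{\Ha}\le0$ almost
everywhere, so $Y=0$ and $y=0$.
\end{proof}

\subsection{$\al>0$: Semigroup generation}

\begin{proof}[Proof of Theorem \ref{thm:sg}]
{\em Step 1: the force.} Because $\al>0$, the Riesz theorem provides $q\in L_\al$
and bounded operators $P,\Lambda$ on $L_\al$ such that
\[
\ip q\phi=(p_0,\phi),\qquad \ip{Pw}\phi=(w_x,\phi_x),\qquad
\ip{\Lambda w}\phi=b_1(w_x,\phi_x)-\beta U(w_x,\phi).
\]
Then
\begin{equation}\label{F}
N(w,\phi)=\ip{F(w)}\phi,\qquad F(w)=q+\Lambda w-b_2\ip{Pw}w\,Pw .
\end{equation}
The map $F:L_\al\to L_\al$ is a continuous cubic polynomial. Thus it is $C^1$, and
$F$ and $F'$ are bounded on bounded sets.

A weak solution $w$ of \eqref{model} is continuous in $L_\al$, since $w_t$ is
bounded there. By Lemma~\ref{lem:lin} with $f=F(w)$, the weak solutions are
therefore exactly the solutions $y\in C([0,T];\Ha)$ of
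\begin{equation}\label{mild}
y(t)=e^{tG}y_0+\int_0^te^{(t-s)G}\big(0,F(w(s))\big)\,ds .
\end{equation}

{\em Step 2: existence and the energy identity.} Let $\nh{y_0}\le R$, and let
$M_R$ be both a bound and a Lipschitz constant for $(w,v)\mapsto F(w)$ on the ball
of radius $R+1$ in $\Ha$. For $\tau=1/(2M_R)$, the right side of \eqref{mild} is a
contraction of the closed ball of radius $R+1$ in $C([0,\tau];\Ha)$. This gives a
solution on $[0,\tau]$.

Any solution of \eqref{mild} has $w\in C^1([0,T];H^1_*)$, so
\[
\ip{F(w)}{w_t}=-\frac d{dt}\Big(\tfrac14b_2\|w_x\|^4-\tfrac12b_1\|w_x\|^2\Big)
+(p_0-\beta Uw_x,w_t).
\]
The first identity in \eqref{ids} now becomes \eqref{ei}. Completing the square
shows that $E=\cE+b_1^2/(4b_2)$ satisfies $E\ge\frac12\nh y^2$. Since
$\|w_x\|\le L\|w_{xx}\|$, identity \eqref{ei} gives $E'\le C_0(1+E)$, with $C_0$
independent of $\al$ and of the data. Hence
\begin{equation}\label{apriori}
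\tfrac12\nh{y(t)}^2\le E(t)\le e^{C_0t}\big(1+E(0)\big).
\end{equation}
On any interval $[0,T]$ the local construction can therefore be repeated with a
fixed step $\tau$, and the solution is global.

{\em Step 3: dependence on the data.} By \eqref{apriori}, two solutions
$y,\tilde y$ with data in a given bounded set stay in a fixed ball, of radius $R$
say, for $t\le T$. Then \eqref{mild} and Gr\"onwall's inequality give
\[
\nh{y(t)-\tilde y(t)}\le e^{M_Rt}\nh{y_0-\tilde y_0},\qquad 0\le t\le T.
\]
So weak solutions are unique, and $\cS(t)y_0=y(t)$ is a semigroup that is
Lipschitz on bounded sets, uniformly for $t\le T$.

{\em Step 4: strong solutions.} For every $y_0\in\Ha$, the function $f=F(w)$ is
$C^1$ in $L_\al$, with $f'=F'(w)w_t$. Lemma~\ref{lem:lin} yields
\begin{equation}\label{split}
u(t)=\cS(t)y_0-e^{tG}y_0,\qquad u\in C([0,T];\sW)\cap C^1([0,T];\Ha).
\end{equation}
Thus $\cS(t)y_0$ is differentiable at $t=0$ exactly when $e^{tG}y_0$ is, that is,
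when $y_0\in\sW$. The generator is $\mathbb A(w,v)=G(w,v)+(0,F(w))$, with domain
$\sW$. If $y_0\in\sW$, then $e^{tG}y_0$ has the regularity in \eqref{split}, and
so does $\cS(t)y_0$. Hence $\sW$ is invariant and these solutions are strong.
Since $\sW$ is dense, Step 3 shows that every weak solution is a limit of strong
ones in $C([0,T];\Ha)$.
\end{proof}

\subsection{$\al=0$: Existence of weak solutions}

\begin{proof}[Proof of Theorem \ref{thm:weak}]
Only $\al=0$ remains. Choose $w_1^n\in H^1_*$ with $w_1^n\to w_1$ in $L^2$, and
then $\al_n\downarrow0$ with $\al_n\|\partial_xw^n_1\|^2\le1$. Let $w^n$ solve
\eqref{model} with $\al=\al_n$ and data $(w_0,w_1^n)$. By \eqref{apriori},
\[
\|w^n_{xx}\|^2+\|w^n_t\|^2+\al_n\|w^n_{tx}\|^2\le C\quad\text{on }[0,T].
\]
The $w^n$ take values in a fixed compact subset of $H^1_*$. They are
equicontinuous there, because $\|v_x\|^2\le C\|v\|\,\|v\|_{H^2}$. By the
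Arzel\`a--Ascoli theorem, a subsequence converges in $C([0,T];H^1_*)$ to some $w$.
The $H^2$ bound then shows that $w^n(t)\rightharpoonup w(t)$ in $H^2_*$ for every
$t$, and that $w$ is weakly continuous in $H^2_*$.

For $\phi\in H^2_*$, integration of \eqref{weak} gives
\[
(w^n_t(t),\phi)=(w^n_1,\phi)-(k_0+\beta)(w^n(t)-w_0,\phi)
+\int_0^t\big[N(w^n,\phi)-a(w^n,\phi)\big]ds+O(\sqrt{\al_n}).
\]
By dominated convergence, the right side tends to the same expression in $w$ and
$w_1$, without the error term. This limit is continuous in $t$. As $w^n_t$ is
bounded in $L^2$ and $H^2_*$ is dense in $L^2$, it follows that
$w^n_t(t)\rightharpoonup v(t)$ in $L^2$ for every $t$, where $v$ is weakly
continuous and $v(0)=w_1$. Letting $n\to\infty$ in
$w^n(t)=w_0+\int_0^tw^n_t\,ds$ gives $v=w_t$. The limit of the displayed identity
is then the integrated form of \eqref{weak} with $\al=0$.
\end{proof}

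\section{Long-time Behavior}

In this section $\al>0$ and $k_0>0$. Constants depend only on the coefficients in
\eqref{model} and on $p_0$.

\subsection{$\al>0$: The absorbing set}\label{sec:ball}

One differential inequality gives both the decay of $e^{tG}$ and the absorbing
set. Put $\eps=k_0/2$ and, for $y=(w,v)$,
\[
Q(y)=\tfrac12\nh y^2+\eps\ip vw+\tfrac\eps2\ip{Bw}w .
\]
Since $B\ge2\eps$ and $\eps|v|\,|w|\le\frac14|v|^2+\eps^2|w|^2$, we have
$\frac14\nh y^2\le Q(y)\le C\nh y^2$. Along a solution of \eqref{lin}, the
identities \eqref{ids} give
\begin{equation}\label{Q}
\begin{split}
\frac{dQ}{dt}&=-\ip{Bw_t}{w_t}+\eps|w_t|^2-\eps a(w,w)+\ip f{w_t+\eps w}\\
&\le-\eps\nh y^2+\ip f{w_t+\eps w}.
\end{split}
\end{equation}
Taking $f=0$, we obtain $M,\gamma>0$ such that
\begin{equation}\label{decay}
\nh{e^{tG}y_0}\le Me^{-\gamma t}\nh{y_0},\qquad t\ge0.
\end{equation}

\begin{proof}[Proof of Proposition \ref{prop:ball}]
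Now take $f=F(w)$. By \eqref{N} and the bound $\|w_t+\eps w\|_{H^1}\le C\nh y$,
\[
\ip{F(w)}{w_t+\eps w}\le-\frac d{dt}\Big(\tfrac14b_2\|w_x\|^4\Big)
-\eps b_2\|w_x\|^4+C(1+\|w_x\|)\nh y .
\]
By Young's inequality, the last term is at most
$\frac\eps2\big(\nh y^2+b_2\|w_x\|^4\big)+C_1$. So \eqref{Q} shows that
$\Phi=Q+\frac14b_2\|w_x\|^4$ satisfies, for some $\delta>0$,
\[
\Phi'\le-\tfrac\eps2\big(\nh y^2+b_2\|w_x\|^4\big)+C_1\le-\delta\Phi+C_1 .
\]
Hence $\Phi(y(t))-C_1/\delta\le e^{-\delta t}\big(\Phi(y_0)-C_1/\delta\big)$. The
functional $\Phi$ is bounded on bounded sets and $\Phi\ge\frac14\nh y^2$.
Therefore $\mathbf B=\{\Phi\le1+C_1/\delta\}$ is bounded, forward invariant and
absorbing.
\end{proof}

\subsection{$\al>0$: Asymptotic compactness}

\begin{proof}[Proof of Proposition \ref{prop:comp}]
A trajectory starting at $y_0\in\mathbf B$ stays in $\mathbf B$. So $f=F(w)$ and
$f'=F'(w)w_t$ are bounded in $L_\al$ by a constant $C_2$, independent of $y_0$ and
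$t$. By \eqref{key} and \eqref{decay}, the function $u$ in \eqref{split} satisfies
\[
\nh{Gu(t)}\le\rho:=C_2(M+1+M/\gamma),\qquad t\ge0.
\]
Let $\mathbf K$ be the image under $G^{-1}$ of the closed ball of radius $\rho$ in
$\Ha$. It is bounded and weakly compact in $\sW$, hence compact in $\Ha$. Since
$u(t)\in\mathbf K$,
\[
\operatorname{dist}(\cS(t)y_0,\mathbf K)\le\nh{e^{tG}y_0}\le Me^{-\gamma t}\nh{y_0}.
\qedhere
\]
\end{proof}

Lemma~\ref{lem:ds} now provides a compact global attractor
$\mathbf A\subset\mathbf K$, which proves Theorem~\ref{thm:att}.

\appendix
\section{Appendix: From an attracting compact set to the attractor}\label{app:ds}

Let $\cS(t)$ be a semigroup of continuous maps of a Banach space. A set is
{\em absorbing} if, for each bounded $X$, it contains $\cS(t)X$ for all large $t$.
A set $Y$ {\em attracts} $X$ if
$\sup_{y\in X}\operatorname{dist}(\cS(t)y,Y)\to0$ as $t\to\infty$. A {\em compact
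global attractor} is a compact set $\mathbf A$ that attracts every bounded set and
satisfies $\cS(t)\mathbf A=\mathbf A$ for $t\ge0$. The following fact is classical
\cite{Hale,Temam}.

\begin{lemma}\label{lem:ds}
If a forward invariant absorbing set $\mathbf B$ is attracted by a compact set
$\mathbf K$, then $\mathbf A=\bigcap_{t\ge0}\overline{\cS(t)\mathbf B}$ is a
compact global attractor, and $\mathbf A\subset\mathbf K$.
\end{lemma}

\begin{proof}
The sets $\cS(t)\mathbf B$ decrease, so $\mathbf A$ is the set of limits of
sequences $\cS(t_n)y_n$ with $y_n\in\mathbf B$ and $t_n\to\infty$. Every such
sequence has a subsequence converging to a point of $\mathbf K$. Thus $\mathbf A$
is a nonempty closed subset of $\mathbf K$, and no such sequence stays at a
positive distance from $\mathbf A$. So $\mathbf A$ attracts $\mathbf B$, and hence
every bounded set. If $y=\lim\cS(t_n)y_n$, then
$\cS(t)y=\lim\cS(t+t_n)y_n\in\mathbf A$. Also $y=\cS(t)z$, where $z\in\mathbf A$
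is any limit point of $\cS(t_n-t)y_n$.
\end{proof}

\section{Appendix: Uniqueness without rotational inertia}\label{app:uniq}

For $\al=0$ the stretching produces a point force at $x=L$, which does not belong
to the velocity space. Its Duhamel integral can still be bounded, by the direct
half of Ingham's inequality \cite{Ing}, as is familiar in boundary control.

\begin{proposition}
Let $\al=0$, and let $w,\tilde w$ be weak solutions on $[0,T]$ whose states are
bounded by $R$ in $\mathscr H_0$. Put $z=w-\tilde w$ and
$d(t)=\|(z,z_t)(t)\|_{\mathscr H_0}$. Then $d(t)\le C(R,T)\,d(0)$ on $[0,T]$. In
particular, weak solutions are unique.
\end{proposition}

\begin{proof}
In this proof $|\cdot|$ is the modulus of a number. Since
$(w_x,\phi_x)=w_x(L)\phi(L)-(w_{xx},\phi)$ and $|w_x(L)|\le\sqrt L\|w_{xx}\|$ on
$H^2_*$, subtracting the two weak forms gives
\[
\frac d{dt}(z_t,\phi)+a(z,\phi)=(f,\phi)+g\,\phi(L),\qquad
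\|f(t)\|+|g(t)|\le C(R)\,d(t).
\]

Let $(e_j)$ be the $L^2$-orthonormal basis of cantilever modes, so that
$a(e_j,\phi)=\omega_j^2(e_j,\phi)$ for $\phi\in H^2_*$. Taking $\phi=xe_j'$ and
using $e_j''(L)=0$ gives $\frac32=\frac L2e_j(L)^2-\frac12$. Thus $e_j(L)^2=4/L$.
This holds for every normalized eigenfunction, so the eigenvalues are simple.
Classically, $\omega_j=\sqrt D\kappa_j^2$, where the $\kappa_j$ are the positive
roots of $\cos(\kappa L)\cosh(\kappa L)=-1$, and
$\kappa_jL=(j-\frac12)\pi+o(1)$. Hence $\sigma=\inf_j(\omega_{j+1}-\omega_j)>0$.

The functions $\zeta_j=(z_t,e_j)+i\omega_j(z,e_j)$ satisfy
$\sum_j|\zeta_j|^2=d^2$ and $\zeta_j'=i\omega_j\zeta_j+(f,e_j)+g\,e_j(L)$. Fix $t$
and put $h(\xi)=\int_0^te^{-i\xi s}g(s)\,ds$. Solving these scalar equations gives
\[
d(t)\le d(0)+\int_0^t\|f\|\,ds+\frac2{\sqrt L}\Big(\sum_j|h(\omega_j)|^2\Big)^{1/2}.
\]
By the Sobolev inequality on the disjoint intervals $(\omega_j,\omega_j+\sigma)$
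and Plancherel's theorem,
\[
\sum_j|h(\omega_j)|^2\le C\|h\|_{H^1(\mathbb R)}^2\le C(1+T^2)\int_0^t|g|^2\,ds.
\]
So $d(t)^2\le3d(0)^2+C(R,T)\int_0^td(s)^2\,ds$, and Gr\"onwall's inequality
completes the proof.
\end{proof}

\end{document}
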